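\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\edge}[1]{\ \overset{#1}{\rule[0.5ex]{3.2em}{0.5pt}}\ }
\DeclareMathOperator{\Ext}{Ext}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Exchange Lemma}

\title{The Ito--Miura--Okawa--Ueda derived equivalence from two Euler sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuznetsov's theorem that the Calabi--Yau threefolds of Ito, Miura, Okawa and Ueda are derived equivalent, with the same explicit functor. The proof rests on two relative Euler sequences and the acyclicity of two twists of a rank two bundle. It uses neither the spinor bundle nor Kapranov's theorem on quadrics, and no mutation of any object has to be computed.
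\end{abstract}

\maketitle

\section{The theorem and what is new}

As in \cite{IMOU}, the base field is algebraically closed of characteristic zero. We write $\bD(-)$ for the bounded derived category of coherent sheaves. All functors are derived, and pullbacks of bundles are usually omitted from the notation.

The flag variety $F$ of type $G_2$ has two $\mathbb P^1$-bundle structures $\pi\colon F\to Q$ and $\rho\colon F\to G$, where $Q$ is a five-dimensional quadric and $G$ is the other Grassmannian of type $G_2$. Let $h$ and $H$ be the hyperplane classes of $Q$ and $G$. Then $H$ has degree one on the fibres of $\pi$, the class $h$ has degree one on the fibres of $\rho$, and
\[
K_Q=-5h,\qquad K_G=-3H,\qquad K_F=-2h-2H.
\]
Let $M\subset F$ be a smooth divisor of class $h+H$, so that $\omega_M=\cO(-h-H)$. The projections $\pi_M\colon M\to Q$ and $\rho_M\colon M\to G$ are the blowups of smooth connected Calabi--Yau threefolds $X\subset Q$ and $Y\subset G$ \cite{IMOU}. Following \cite{K18}, we denote the exceptional divisors and their natural maps by
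\[
X\xleftarrow{\ p\ }D\xrightarrow{\ i\ }M\xleftarrow{\ j\ }E\xrightarrow{\ q\ }Y.
\]
Define rank two bundles $\cU$ on $G$ and $\cC$ on $Q$ by
\[
\cU^\vee=\rho_*\cO_F(h),\qquad \cC=\pi_*\cO_F(H-2h).
\]
The letters $\bL$ and $\bR$ denote left and right mutation functors on $\bD(M)$.

\begin{theorem}[Kuznetsov {\cite[Theorem 5]{K18}}]
The functor
\[
\Phi=\bL_{\langle\cO(H-2h),\,\cO(H-h)\rangle}\circ\bR_{\cO(h)}\circ\bL_{\langle\cO(H),\,\cU^\vee(H)\rangle}\circ j_*q^*
\]
is an equivalence of $\bD(Y)$ onto the subcategory $i_*p^*\bD(X)\subset\bD(M)$. In particular, $p_*i^!\circ\Phi\colon\bD(Y)\to\bD(X)$ is an equivalence.
\end{theorem}

\subsection*{Previous proofs}
The simplest earlier proof I know is the original one \cite{K18}. It transforms a full exceptional collection on $G$ into Kapranov's collection \cite{Kap} on $Q$ by ten mutation steps. To carry them out, it computes a list of cohomology groups on $F$ and on $M$, constructs a rank four extension on $F$, proves that this extension descends to $Q$, and identifies it with the spinor bundle.

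Ueda \cite{Ued} adapted these mutations to a seven-dimensional flop, and explained how an equivalence for the flop yields one for the threefolds. Rampazzo \cite{Ram} extended the mutation argument to families. Hara \cite{Har} gave a different proof for the flop, by constructing tilting bundles on both sides.

\subsection*{What is new}
The theorem and the functor are Kuznetsov's, and I keep his framework of two blowup decompositions. The contribution is a simpler proof, based on two changes.

First, we keep track only of orthogonals to \emph{sets} of bundles, which need not be exceptional collections. A short exact sequence then lets us replace one bundle by another without computing any $\Ext$ group. It also lets us use $\cC$, the Cayley bundle of \cite{Ott}, although it is not exceptional.

Second, we do not try to reach a full collection on $Q$. It suffices to reach \emph{any} set of bundles pulled back from $Q$, because $\bD(Y)$ is indecomposable. Indecomposability is used in \cite[Remark 6]{K18} to recover fullness on $G$. Applied on the side of $Q$, together with the first change, it removes the spinor bundle from the problem.

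As a result, the rank four extension, its descent, its identification, Kapranov's theorem and all mutations of one bundle through another disappear. The cohomology computations on $F$ and $M$ are replaced by the single vanishing statement \eqref{eq:van}. No result of \cite{K18} is used.

The proof is in Section~\ref{sec:proof}. The optional Section~\ref{sec:extra} shows that the one exceptional collection we quote can also be handled directly.

\section{Standard facts}

For a set $\cP$ of objects, put
\[
{}^\perp\cP=\{A:\Ext^\bullet(A,P)=0\text{ for all }P\in\cP\},
\]
and define $\cP^\perp$ symmetrically. We quote three facts, all of which are also quoted in \cite{K18}.

\begin{enumerate}
\item[(A)] \emph{Orlov's blowup formula} \cite{Orl}. The functors $\pi_M^*$, $\rho_M^*$, $i_*p^*$, $j_*q^*$ are fully faithful. With $\cX=i_*p^*\bD(X)$ and $\cY=j_*q^*\bD(Y)$, there are semiorthogonal decompositions
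\[
\bD(M)=\langle\pi_M^*\bD(Q),\cX\rangle=\langle\rho_M^*\bD(G),\cY\rangle.
\]
In particular, $\cX={}^\perp(\pi_M^*\bD(Q))$ and $\cY={}^\perp(\rho_M^*\bD(G))$.

\item[(B)] The bundles $\cO(-H),\ \cU,\ \cO,\ \cU^\vee,\ \cO(H),\ \cU^\vee(H)$ form a full exceptional collection on $G$. Up to a twist, this is \cite[Section 6.4]{K06}.

\item[(C)] If $Z$ is a connected smooth projective variety with $\omega_Z\cong\cO_Z$, then $\bD(Z)$ has no nontrivial semiorthogonal decomposition. Indeed, Serre duality would make it completely orthogonal, contradicting connectedness \cite[Example 3.2]{Bri}.
\end{enumerate}

We also recall the mutation functors \cite{Bon,BK}. Let $\cE$ be an exceptional collection in $\bD(M)$. Every object $A$ fits into functorial distinguished triangles
\[
A'\to A\to\bL_\cE A,\qquad \bR_\cE A\to A\to A'',
\]
with $A',A''\in\langle\cE\rangle$, $\bL_\cE A\in\cE^\perp$ and $\bR_\cE A\in{}^\perp\cE$. The functors $\bL_\cE\colon{}^\perp\cE\to\cE^\perp$ and $\bR_\cE\colon\cE^\perp\to{}^\perp\cE$ are mutually inverse equivalences. We use this in the following form.

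\begin{lemma}
Let $\cE$ be an exceptional collection in $\bD(M)$, and let $\cP$ be any set of objects. Suppose that each $P\in\cP$ satisfies
\[
\Ext^\bullet(\cE,P)=0,\qquad\text{or equivalently}\qquad\Ext^\bullet(P,\cE\otimes\omega_M)=0.
\]
Then $\bL_\cE$ restricts to an equivalence ${}^\perp(\cP\cup\cE)\to{}^\perp\bigl(\cP\cup(\cE\otimes\omega_M)\bigr)$, with inverse $\bR_\cE$.
\end{lemma}

\begin{proof}
Serre duality gives $\cE^\perp={}^\perp(\cE\otimes\omega_M)$. Since $\langle\cE\rangle\subset{}^\perp\cP$, the two triangles show that $\bL_\cE$ and $\bR_\cE$ both preserve ${}^\perp\cP$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\subsection*{Step 1. The Euler sequences}
We have $\omega_{F/G}=\cO(H-2h)$ and $\omega_{F/Q}=\cO(3h-2H)$. So the relative Euler sequences of $\rho$ and $\pi$ are
\[
0\to\cO(H-h)\to\cU^\vee\to\cO(h)\to0,\qquad
0\to\cO(h-H)\to\cC\to\cO(H-2h)\to0.
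\]
Taking determinants gives $\det\cU=\cO(-H)$ and $\det\cC=\cO(-h)$, so $\cC^\vee\cong\cC(h)$.

Restrict to $M$ these two sequences, together with the dual of the first and its twist by $-h$. We record the four sequences in a graph, where each edge is labelled by an extension of its two endpoints:
\begin{equation}\label{eq:graph}
\begin{gathered}
\cO(-h)\edge{\cU}\cO(h-H)\edge{\cC}\cO(H-2h)\edge{\cU^\vee(-h)}\cO,\\[4pt]
\cO(H-h)\edge{\cU^\vee}\cO(h).
\end{gathered}
\end{equation}
An object orthogonal to two of the three bundles on an edge is orthogonal to the third.

\subsection*{Step 2. A vanishing}
The bundles $\cO(-mh)$ with $1\le m\le4$ are acyclic on the quadric $Q$. We claim that also
\begin{equation}\label{eq:van}
H^\bullet(Q,\cC(-h))=H^\bullet(Q,\cC(-2h))=0.
\end{equation}
Since $\cC=\pi_*\omega_{F/G}$, relative duality for $\rho$ gives, for $m\ge0$,
\[
H^\bullet(Q,\cC(-mh))=H^\bullet(F,\omega_{F/G}(-mh))=H^{\bullet-1}\bigl(G,(S^m\cU^\vee)^\vee\bigr).
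\]
The last bundle is $\cU$ for $m=1$, and the kernel of $\cU\otimes\cU\twoheadrightarrow\cO(-H)$ for $m=2$. Both are acyclic, because $\Ext^\bullet(\cO,\cU)$, $\Ext^\bullet(\cU^\vee,\cU)$ and $\Ext^\bullet(\cO,\cO(-H))$ vanish by (B).

\subsection*{Step 3. Three exchanges}
We claim that there is the following chain of equalities and equivalences of subcategories of $\bD(M)$. In each line, the bar separates the set $\cP$ of the Exchange Lemma from the bundles being exchanged.
\begin{align}
\cY\ =\ &{}^\perp\{\cO(-H),\,\cU,\,\cO,\,\cU^\vee\mid\cO(H),\,\cU^\vee(H)\}\label{eq:a}\\
\xrightarrow{\ \bL\ }\ &{}^\perp\{\cO(-H),\,\cU,\,\cO,\,\cU^\vee\mid\cO(-h),\,\cU^\vee(-h)\}\label{eq:b}\\
=\ &{}^\perp\{\cO(-h),\,\cC,\,\cU,\,\cO,\,\cU^\vee\mid\cO(-H)\}\label{eq:c}\\
\xrightarrow{\ \bR\ }\ &{}^\perp\{\cO(-h),\,\cC,\,\cU,\,\cO,\,\cU^\vee\mid\cO(h)\}\label{eq:d}\\
=\ &{}^\perp\{\cO(-h),\,\cC,\,\cO,\,\cO(h)\mid\cO(H-2h),\,\cO(H-h)\}\label{eq:e}\\
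\xrightarrow{\ \bL\ }\ &{}^\perp\{\cO(-h),\,\cC,\,\cO,\,\cO(h)\mid\cO(-3h),\,\cO(-2h)\}\ =:\ \cT.\label{eq:f}
\end{align}

The first equality follows from (A) and (B). The other two are read off from the graph \eqref{eq:graph}. Both \eqref{eq:b} and \eqref{eq:c} are the orthogonal to $\cO(-H)$, $\cU^\vee$ and the four vertices of the top row. Both \eqref{eq:d} and \eqref{eq:e} are the orthogonal to all six vertices.

The three arrows are instances of the Exchange Lemma. Each $\Ext$ group to be checked is between two bundles pulled back from the same base, so by (A) it can be computed on that base.

\begin{itemize}
\item For $\cE=(\cO(H),\cU^\vee(H))$, the hypotheses are part of (B).

\item For $\cE=(\cO(h))$, we have $\cE\otimes\omega_M=(\cO(-H))$. If $P$ is $\cU$, $\cO$ or $\cU^\vee$, then $\Ext^\bullet(P,\cO(-H))=0$ by (B). If $P$ is $\cO(-h)$ or $\cC$, then $\Ext^\bullet(\cO(h),P)=0$ by Step~2.

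\item For $\cE=(\cO(H-2h),\cO(H-h))$, we have $\cE\otimes\omega_M=(\cO(-3h),\cO(-2h))$. This pair is exceptional on $Q$, so $\cE$ is exceptional. The groups $\Ext^\bullet(P,\cE\otimes\omega_M)$ are the cohomology groups on $Q$ of $\cO(-mh)$ with $1\le m\le4$, of $\cC^\vee(-3h)=\cC(-2h)$, and of $\cC^\vee(-2h)=\cC(-h)$. They vanish by Step~2.
\end{itemize}

The arrows are exactly the three mutation functors in the definition of $\Phi$. Hence $\Phi$ is an equivalence of $\bD(Y)$ onto $\cT$.

\subsection*{Step 4. Conclusion}
All the bundles in \eqref{eq:f} are pulled back from $Q$, so $\cX\subset\cT$. For $A\in\cT$, fact (A) gives a triangle $A_X\to A\to A_Q$ with $A_X\in\cX$ and $A_Q\in\pi_M^*\bD(Q)$. Its first two terms lie in $\cT$, hence so does the third. Thus
\[
\cT=\langle\,\cT\cap\pi_M^*\bD(Q),\ \cX\,\rangle.
\]
Since $\cT\simeq\bD(Y)$ and $\cX\ne0$, fact (C) forces $\cT=\cX$. Finally, $p_*i^!$ is right adjoint to the fully faithful functor $i_*p^*$, so it restricts to an equivalence $\cX\to\bD(X)$. This proves the theorem. \qed

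\section{Complement: doing without the citation (B)}\label{sec:extra}

The proof is complete. This section shows that none of the difficulty is hidden in (B): the citation can be replaced by Bott's theorem and a filtration argument of the kind usual for homogeneous varieties.

\subsection*{Exceptionality}
We have $\cU\cong\cU^\vee(-H)$ and $\cU\otimes\cU^\vee\cong\cO\oplus S^2\cU^\vee(-H)$. So the collection in (B) is exceptional provided that $S^a\cU^\vee(-mH)=\rho_*\cO(ah-mH)$ is acyclic for $0\le a\le2$, $1\le m\le3$, $(a,m)\ne(0,3)$. In these cases the shifted weight $(a+1)h+(1-m)H$ is a multiple of one of the roots
\[
h,\qquad h-H,\qquad 2h-H,\qquad 3h-H,\qquad 3h-2H.
\]
Every root of $G_2$ is orthogonal to another root, so Bott's theorem \cite{Bott} gives the acyclicity.

\subsection*{Fullness}
Fullness was used only to identify the orthogonal in \eqref{eq:a} with $\cY$. Without it, Step~3 still shows that this orthogonal contains $\cY$ and is equivalent to $\cT$. It therefore suffices to prove $\cT=\cX$ directly. The argument of Step~4, with the two sides interchanged, then shows that the orthogonal equals $\cY$.

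Write $(m)$ for the twist by $mh$. Let $\cD\subset\bD(Q)$ be the triangulated subcategory generated by $\cO(-3),\dots,\cO(1)$ and $\cC$, which are the bundles in \eqref{eq:f}. Let $V$ be the seven-dimensional representation of $G_2$. Its weights, grouped into irreducible factors for the parabolic subgroup defining $Q$, are
\[
-h;\qquad h-H,\ H-2h;\qquad 0;\qquad 2h-H,\ H-h;\qquad h.
\]
Hence $V\otimes\cO_Q$ has a filtration with factors $\cO(-1),\ \cC,\ \cO,\ \cC(1),\ \cO(1)$. It follows that $\Lambda^2V\otimes\cO_Q$ has a filtration in which $\cC(2)$ and $\cC\otimes\cC(1)$ occur once each, and every other factor is $\cO(m)$ or $\cC(m)$ with $|m|\le1$.

Read the following table from left to right. Each bundle in the top row lies in $\cD$. All its factors except the one written below it are already known to lie in $\cD$, so that one does too.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
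V\otimes\cO&V(-1)&V(-2)&(\Lambda^2V)(-1)&V\otimes\cC&\Lambda^2V\otimes\cO&V(1)\\ \hline
\cC(1)&\cC(-1)&\cC(-2)&\cC\otimes\cC&\cC\otimes\cC(1)&\cC(2)&\cO(2)
\end{array}
\]
Since $\cC(1)$ and $\cO(2)$ lie in $\cD$, we have $\cD(1)\subset\cD$. Thus $\cO(m)\in\cD$ for all $m\ge-3$. If $A\in\bD(Q)$ lies in ${}^\perp\cD$, then $H^\bullet(Q,A^\vee(m))=0$ for all large $m$, and so $A=0$. This says that $\cT\cap\pi_M^*\bD(Q)=0$, and the decomposition in Step~4 gives $\cT=\cX$.

\begin{thebibliography}{IMOU}

\bibitem[Bon]{Bon} A.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem[BK]{BK} A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990), 519--541.

\bibitem[Bott]{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

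\bibitem[Bri]{Bri} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34.

\bibitem[Har]{Har} W.~Hara, \emph{On the Abuaf--Ueda flop via non-commutative crepant resolutions}, SIGMA \textbf{17} (2021), 044; arXiv:1812.10688.

\bibitem[IMOU]{IMOU} A.~Ito, M.~Miura, S.~Okawa and K.~Ueda, \emph{The class of the affine line is a zero divisor in the Grothendieck ring: via $G_2$-Grassmannians}, J. Algebraic Geom. \textbf{28} (2019), 245--250; arXiv:1606.04210.

\bibitem[Kap]{Kap} M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. \textbf{92} (1988), 479--508.

\bibitem[K06]{K06} A.~Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Math. \textbf{70} (2006), 447--547.

\bibitem[K18]{K18} A.~Kuznetsov, \emph{Derived equivalence of Ito--Miura--Okawa--Ueda Calabi--Yau 3-folds}, J. Math. Soc. Japan \textbf{70} (2018), 1007--1013; arXiv:1611.08386.

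\bibitem[Orl]{Orl} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem[Ott]{Ott} G.~Ottaviani, \emph{On Cayley bundles on the five-dimensional quadric}, Boll. Un. Mat. Ital. A (7) \textbf{4} (1990), 87--100.

\bibitem[Ram]{Ram} M.~Rampazzo, \emph{Calabi--Yau fibrations, simple $K$-equivalence and mutations}, arXiv:2006.06330.

\bibitem[Ued]{Ued} K.~Ueda, \emph{$G_2$-Grassmannians and derived equivalences}, Manuscripta Math. \textbf{159} (2019), 549--559; arXiv:1612.08443.

\end{thebibliography}

\end{document}
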